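\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title[Maximal subfields over semi-global fields]{Maximal subfields of division algebras over semi-global fields}
\author{Claude}
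\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field with algebraically closed residue field $k$. Harbater, Hartmann and Krashen determined which groups of order prime to $\cha(k)$ are Galois groups of maximal subfields of $F$-division algebras. We determine the subfields themselves. Besides a local condition like Schacher's for global fields, there is a global one: a component of a certain finite graph must be orientable. We also treat subfields that are not Galois, and we classify the permutation groups that occur.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two questions raised by Schacher in \cite{Sch}. A finite separable extension $E/F$ is \textit{adequate} if $E$ is a maximal subfield of a central $F$-division algebra. A finite group is \textit{admissible} over $F$ if it is the Galois group of an adequate Galois extension. One may ask for the adequate extensions of $F$, or only for the admissible groups. For Galois extensions, the first question asks which ones carry a $2$-cocycle whose crossed product is a division algebra.

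Over a global field the first question has a local answer. Schacher showed that a $G$-Galois extension is adequate if and only if, for each prime $p$, two places have decomposition groups containing a Sylow $p$-subgroup of $G$.

Now let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $F/K$ be finitely generated of transcendence degree one. Here past work has dealt with the second question. Harbater, Hartmann and Krashen proved that a group of order prime to $\cha(k)$ is admissible over $F$ exactly when its Sylow subgroups are abelian of rank at most $2$ (\cite{HHK}, Theorem~4.5). Davidov \cite{Dav}, building on Guico \cite{Gui}, allowed arbitrary orders when $\cha(K)=\cha(k)$; there is then no condition at the characteristic. Neftin and Paran \cite{NP} treated two-dimensional complete local domains, Reddy and Suresh \cite{RS} other residue fields, and Maier \cite{Mai} certain embedding problems. To our knowledge, no criterion has been available for a given extension of $F$ to be adequate.

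Our main theorem is such a criterion. Let $L/F$ be $G$-Galois, with $\cha(k)\nmid|G|$. Choose a regular model of $F$ on which the closed fiber and the branch locus lie in a strict normal crossings divisor $B$. Let $\cD$ be the finite set of prime divisors above $B$ on the normalization in $L$, and let $I_D\subseteq G_D$ be the inertia and decomposition groups of $D\in\cD$. Write $n_p$ for the $p$-part of an integer $n$.

Call $D$ \textit{$p$-full} if $G_D/I_D$ has a cyclic quotient of order $|G|_p/|I_D|_p$. This forces the Sylow $p$-subgroups of $G$ to be abelian of rank at most $2$. To a subgroup $V\cong(\Z/p)^2$ of $G$ we attach a graph $\Gamma_V$. Its vertices are the $D\in\cD$ with $V\subseteq G_D$ and $p\mid|I_D|$. Its edges are the points fixed by $V$ at which two of these divisors meet. A connected component of $\Gamma_V$ is \textit{orientable} if its stabilizer in $N_G(V)$ acts on $V$ with determinant $1$. We prove the following (Theorem~\ref{main}):

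\begin{thmA}
The extension $L/F$ is adequate if and only if, for each prime $p$ dividing $|G|$, there are a $p$-full divisor $D\in\cD$ and a Sylow $p$-subgroup $P$ of $G_D$ such that either $P$ is cyclic or the component of $D$ in $\Gamma_{P[p]}$ is orientable.
\end{thmA}

Orientability has no counterpart over global fields, and it cannot be replaced by asking for more $p$-full divisors (Example~\ref{example}). Theorem~A is deduced from a finite formula for the largest degree of a division algebra split by any given intermediate field of $L/F$ (Theorem~\ref{formula}). That formula also decides adequacy for extensions that are not Galois. The groups arising from such extensions are as follows (Theorem~\ref{groups}):

\begin{thmB}
Let $G$ be a transitive permutation group of degree $n$. Assume that $\cha(k)\nmid n$ or that $\cha(K)=\cha(k)$. Then $G$ is the Galois group of the normal closure of an adequate extension of $F$ of degree $n$, in its natural action, if and only if for each prime $p\ne\cha(k)$ it has an abelian subgroup of rank at most $2$ all of whose orbits have length divisible by $n_p$.
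\end{thmB}

The main theorems of \cite{HHK} and \cite{Dav} are the case in which $G$ acts regularly.

The forward direction of Theorem~A attaches to a Brauer class an alternating form on $V$ that is locally constant on $\Gamma_V$. The converse builds a class from its residues, using the complex of Artin and Mumford \cite{AM}. Encoding such data on a graph is in the spirit of \cite{CHHKPS}. Theorem~B is proved by the patching method of \cite{HHK}. At the characteristic we use a theorem of Saltman \cite{Sal77}, as Guico and Davidov did.

Two cases are not settled here. In mixed characteristic we give no classification in degrees divisible by $\cha(k)$. Also, our criterion for an individual extension requires its normal closure to have degree prime to $\cha(k)$. If $\cha(k)=0$, neither restriction applies, and both of Schacher's questions are answered in full.

Section~\ref{sec_ram} describes the Brauer classes split by an extension in terms of their residues. Section~\ref{sec_adeq} proves the formula and Theorem~A. Section~\ref{sec_patch} proves Theorem~B.

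\section{Brauer Groups and Branched Covers}\label{sec_ram}

In this section we recall how Brauer classes over $F$ are described by ramification, and we express in those terms the condition of being split by a given extension (Lemma~\ref{split}).

Keep $K,k,F$ as above, and let $T$ be the valuation ring of $K$. A \textit{model} of $F$ is a normal projective $T$-curve with function field $F$. Fix a compatible system of primitive roots of unity $\zeta_e\in T$, for $e$ prime to $\cha(k)$. A tame inertia group of order $e$ then has a \textit{canonical generator}, which multiplies a uniformizer by $\zeta_e$ up to higher order terms.

In this section and the next, $p$ is a prime different from $\cha(k)$. We write $\Br(F)_p$ for the $p$-primary part of $\Br(F)$, and $\Br(E/F)_p$ for its subgroup of classes split by $E$. The order of an element of an abelian group is denoted by $\per$.

Let $X$ be a regular model. Each prime divisor $C$ on $X$ has a ramification map
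\[\ram_C:\Br(F)_p\to H^1(\kappa(C),\QZ).\]
The target is divisible, by Kummer theory. On passing to a finite extension of $F$, the character $\ram_C\alpha$ is restricted to the new residue field and multiplied by the ramification index (\cite{Sal99}, Theorem~10.4).

For a character $\chi$ of $\kappa(C)$ and a closed point $x$, let $\partial_x\chi\in\QZ$ be the sum, over the branches of $C$ at $x$, of the values of $\chi$ on the canonical inertia generators. If $C$ is \textit{horizontal}, i.e.\ not in the closed fiber, then it has a single closed point $x$ and $\kappa(C)$ is finite over $K$. In that case $\partial_x$ is an isomorphism.

\begin{prop}\label{known}
\textup{(a)} Period and index agree on $\Br(F)_p$.

\textup{(b)} For every regular model $X$ of $F$, the following sequence is exact:
\[0\to\Br(F)_p\xrightarrow{\ \ram\ }\bigoplus_C H^1(\kappa(C),\QZ)\xrightarrow{\ \partial\ }\bigoplus_x\QZ.\]
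\end{prop}

\begin{proof}
These facts are known. Part (a) follows from \cite{HHK09}, Theorem~5.5. Injectivity in (b) follows from \cite{COP}, Corollary~1.10; see the proof of \cite{HHK}, Proposition~3.5.

By absolute purity \cite{Fuj}, the sequence is the row $E_1^{\bullet,2}$ of the coniveau spectral sequence for $H^\bullet(X,\mu_{p^\infty})$; the differentials are identified with the residue maps, up to sign, in \cite{JSS}. Since $\dim X=2$, the middle homology $E_2^{1,2}$ is a subquotient of $H^3(X,\mu_{p^\infty})$. This group vanishes by proper base change, because the closed fiber is a curve over $k$.
\end{proof}

A splitting field of a division algebra is a maximal subfield precisely when the two have the same degree. So by (a), \textit{an extension $E/F$ of degree $n$ prime to $\cha(k)$ is adequate if and only if $\Br(E/F)_p$ has exponent $n_p$ for every $p\mid n$.}

Now let $L/F$ be $G$-Galois, with $N:=|G|$ prime to $\cha(k)$. By resolution of singularities \cite{Lip}, there is a regular model $X$ with a strict normal crossings divisor $B$ containing the closed fiber and the branch locus. Fix any such pair. Let $Y$ be the normalization of $X$ in $L$, and let $\cD$ be the set of prime divisors of $Y$ above $B$.

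For any prime divisor $D$ of $Y$, with image $C$ in $X$, let $g_D$ be the canonical generator of $I_D$. Since the roots of unity lie in $F$, we have $g_{\sigma D}=\sigma g_D\sigma^{-1}$ for $\sigma\in G$. In particular $I_D$ is central in $G_D$. We regard characters of $G_D/I_D=\Gal(\kappa(D)/\kappa(C))$ as characters of $\kappa(C)$.

Let $y\in Y$ be a closed point, with stabilizer $G_y$ and image $x\in X$. Let $R_x$ be the henselization of $X$ at $x$. Choose regular parameters $s,t$ at $x$ such that $B$ is defined there by $s$ or by $st$. By Abhyankar's Lemma (\cite{SGA}, XIII.5.3), the henselization of $Y$ at $y$ lies in $R_x[s^{1/N},t^{1/N}]$. So there is a surjection
\[\rho_y:\Z^2\to G_y,\]
where $(i,j)$ multiplies $s^{1/N}$ by $\zeta_N^i$ and $t^{1/N}$ by $\zeta_N^j$.

It follows that exactly one $D\in\cD$ through $y$ lies above $s=0$, and that $G_y\subseteq G_D$ and $g_D=\rho_y(1,0)$. If $B$ is defined by $st$, we call $y$ a \textit{node}. There is then a second divisor $D'\in\cD$ through $y$, with $g_{D'}=\rho_y(0,1)$. If $y$ is not a node, then $\rho_y(0,1)=1$. In both cases $\rho_y(0,1)$ induces the canonical inertia generator of $\kappa(D)/\kappa(C)$ at $y$. Thus for a character $\phi$ of $G_D/I_D$,
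\begin{equation}\label{res}
\partial_x\phi=\phi(g_{D'})\ \text{ if $y$ is a node},\qquad \partial_x\phi=0\ \text{ otherwise.}
\end{equation}

Fix an intermediate field $E=L^H$, and let $\Omega=G/H$. For $g\in G$, let $m(g)$ be the largest power of $p$ dividing the length of every cycle of $g$ on $\Omega$. Note that $m(g^r)$ divides $m(g)$. Put
\[m_D=m(g_D),\qquad m_y=\max_{h\in G_y}m(h).\]
Let $\Phi_D$ be the finite group of characters $\phi:G_D/I_D\to\QZ$ such that
\[\frac{|I_D\,\omega|}{m_D}\,\phi(h)=0\quad\text{whenever $h\in G_D$ fixes $\omega\in\Omega$.}\]

\begin{lem}\label{horizontal}
Let $y\in Y$ be a closed point.

\textup{(a)} Let $D\notin\cD$ be a prime divisor through $y$, with image $C$. Then $m_D=1$, the group $G_D$ is a cyclic subgroup $\langle h\rangle$ of $G_y$, and $\Phi_D$ is the $m(h)$-torsion subgroup of $H^1(\kappa(C),\QZ)$.

\textup{(b)} There are infinitely many such $D$ with $m(h)=m_y$.
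\end{lem}

\begin{proof}
(a) The divisor $D$ is horizontal and $I_D=1$. Its only closed point is $y$, so $G_D\subseteq G_y$. The extension $\kappa(D)/\kappa(C)$ is totally and tamely ramified, hence cyclic. A character of $\langle h\rangle$ with values in $\QZ$ vanishes on all point stabilizers if and only if it is killed by $m(h)$. Finally, $H^1(\kappa(C),\QZ)\cong\QZ$ has only one subgroup of order $m(h)$.

(b) Every element of $G_y$ is a power of some $\rho_y(i,j)$ with $i,j$ positive and coprime. So $m_y=m(\rho_y(i,j))$ for such a pair. For $c\in T^\times$, consider the curve $s^j=ct^i$ at $x$. On each of its branches, the pair of valuations of $(s,t)$ is a positive multiple of $(i,j)$. Its intersection number with $t=0$ is $j$, so it has a single branch, and that pair equals $(i,j)$. Hence a divisor through $y$ above this curve has decomposition group $\langle\rho_y(i,j)\rangle$. Different values of $c$ give different curves, none of which lies in $B$.
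\end{proof}

\begin{lem}\label{split}
A class $\alpha\in\Br(F)_p$ is split by $E$ if and only if $m_D\ram_C\alpha\in\Phi_D$ for every prime divisor $D$ of $Y$, where $C$ is the image of $D$.
\end{lem}

\begin{proof}
The divisors of the model $Y/H$ of $E$ above $C$ correspond to the $G_D$-orbits on $\Omega$. The one given by $\omega$ has ramification index $|I_D\omega|$, and its residue field is the subfield of $\kappa(D)$ fixed by the stabilizer of $\omega$ in $G_D$. So $\alpha_E$ is unramified there exactly when $|I_D\omega|\ram_C\alpha$ vanishes over that subfield. For some $\omega$ we have $|I_D\omega|_p=m_D$, and the condition for that $\omega$ makes $m_D\ram_C\alpha$ a character of $G_D/I_D$. Thus the stated condition says that $\alpha_E$ is unramified at all prime divisors of $Y/H$. In particular it is necessary.

Conversely, assume the condition. By Proposition~\ref{known}(b), applied to a resolution of $Y/H$, it suffices to show that $\alpha_E$ is unramified at the exceptional divisors. We show that its image $\beta$ over the fraction field of $R$ is zero, where $R$ is the henselization of $Y/H$ at any closed point.

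The ring $R$ consists of the invariants of $R_x[s^{1/N},t^{1/N}]$ under a subgroup $\Delta\subseteq(\Z/N)^2$. Let $\Delta_0$ be the sum of the intersections of $\Delta$ with the two factors. Its ring of invariants is a regular ring $R'=R_x[s^{1/N_1},t^{1/N_2}]$. The group $\Delta/\Delta_0$ acts faithfully on each of $s^{1/N_1}$ and $t^{1/N_2}$. So $R'/R$ is cyclic and is unramified at all height one primes.

Over $R'$ the class $\beta$ is unramified, and so it vanishes, since $R'$ is regular and strictly henselian of dimension two. Hence $\beta$ is the class of a cyclic algebra $(\psi,c)$, where $\psi$ is a faithful character of $\Delta/\Delta_0$. As $\beta$ is unramified, the valuation of $c$ at each height one prime of $R$ is divisible by the residue degree of $R'/R$ there. So the divisor of $c$ is the norm of a divisor of the factorial ring $R'$, and $c$ is a norm times a unit of $R$. Units of $R$ are $|\Delta|$-th powers by Hensel's Lemma. Thus $c$ is a norm and $\beta=0$.
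\end{proof}

\section{Adequacy Criteria}\label{sec_adeq}

We first reduce the adequacy of $E/F$ to a finite system of linear equations (Theorem~\ref{formula}). We then solve that system when $E=L$, treating the two directions in Propositions~\ref{forward} and~\ref{converse}. The section ends with a comparison to Schacher's criterion. We keep the notation of Section~\ref{sec_ram}.

\begin{dfn}
A \textit{balanced family} consists of characters $\phi_D\in\Phi_D$, for $D\in\cD$, such that $\phi_{\sigma D}(\sigma h\sigma^{-1})=\phi_D(h)$ for all $\sigma\in G$ and $h\in G_D$, and such that at each node $y\in D\cap D'$,
\begin{equation}\label{balance}
\frac{m_y}{m_D}\,\phi_D(g_{D'})+\frac{m_y}{m_{D'}}\,\phi_{D'}(g_D)=0.
\end{equation}
\end{dfn}

The first condition says that $\phi_D$, as a character of $\kappa(C)$, depends only on the image $C$ of $D$.

\begin{thm}\label{formula}
The exponent of $\Br(E/F)_p$ is the largest of the numbers
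\[m_y\qquad\text{and}\qquad m_D\per(\phi_D),\]
taken over all nodes $y$, all balanced families $\phi$, and all $D\in\cD$. Hence $E/F$ is adequate if and only if this maximum is $[E:F]_p$ for every $p\mid[E:F]$.
\end{thm}

\begin{proof}
Let $M$ be the maximum. If a closed point $y$ is not a node, then $G_y=I_D$ for some $D\in\cD$, so $m_y=m_D$. Since the zero family is balanced, $m_y\le M$ for every closed point $y$.

Let $\alpha\in\Br(E/F)_p$, and write $\chi_C=\ram_C\alpha$. By Lemma~\ref{split}, $\phi_D:=m_D\chi_C$ lies in $\Phi_D$. If $C\not\subseteq B$ passes through the image $x$ of $y$, then $m_y\chi_C=0$ by Lemma~\ref{horizontal}(a). At a node, multiplying the relation $\sum_C\partial_x\chi_C=0$ by $m_y$ and using \eqref{res} therefore gives \eqref{balance}. So $(\phi_D)_{D\in\cD}$ is balanced. Every $\chi_C$ is thus killed by $M$, and so is $\alpha$, by Proposition~\ref{known}(b).

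For the reverse inequality, first take a closed point $y$ with image $x$. By Lemma~\ref{horizontal}, there are two curves through $x$, not in $B$, above which $\Phi_D$ has order $m_y$. Give them characters with residues $1/m_y$ and $-1/m_y$ at $x$. By Proposition~\ref{known}(b) and Lemma~\ref{split}, these define a class of period $m_y$ split by $E$. This also accounts for the numbers $m_D$, since $m_D\le m_y$ for $y\in D$.

Next let $\phi$ be a balanced family. For each component $C$ of $B$ choose $\chi_C$ with $m_D\chi_C=\phi_D$. If $\phi_D\neq0$, then $\per(\chi_C)=m_D\per(\phi_D)$. The sum $r_x=\sum_{C\subseteq B}\partial_x\chi_C$ is zero for almost all $x$, and $m_yr_x=0$ by \eqref{res} and \eqref{balance}. For each $x$ with $r_x\ne0$, choose one curve through $x$ as in the previous paragraph, and give it the character with residue $-r_x$. This curve has no other closed point, so the whole collection of characters lies in the kernel of $\partial$. It is the ramification of a class $\alpha$, which is split by $E$ by Lemma~\ref{split}. The period of $\alpha$ is at least $\per(\chi_C)$ for each $C$.
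\end{proof}

For the rest of this section take $E=L$. Then $m(g)$ is the $p$-part of the order of $g$. So $m_D=|I_D|_p$, at a node $m_y=\max(m_D,m_{D'})$, and $\Phi_D$ consists of all characters $G_D/I_D\to\QZ$. By Theorem~\ref{formula}, $\Br(L/F)_p$ has exponent $|G|_p$ if and only if
\begin{equation}\label{max}
m_D\per(\phi_D)=|G|_p
\end{equation}
for some balanced family $\phi$ and some $D\in\cD$. Such a $D$ is $p$-full, in the sense of the introduction.

\begin{lem}\label{easy}
\textup{(a)} Let $D$ be $p$-full, and let $P$ be a Sylow $p$-subgroup of $G_D$. Then $P$ is a Sylow subgroup of $G$, the quotient $P/(P\cap I_D)$ is cyclic, and $P$ is abelian of rank at most $2$.

\textup{(b)} If the Sylow $p$-subgroup of $G_y$ is cyclic, then \eqref{balance} holds at the node $y$ for all $\phi_D\in\Phi_D$ and $\phi_{D'}\in\Phi_{D'}$.
\end{lem}

\begin{proof}
(a) The group $P/(P\cap I_D)$ has order at most $|G|_p/m_D$ and maps onto a cyclic group of that order. This gives the first two assertions. The third follows because $P\cap I_D$ is cyclic and central.

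(b) Here $|G_y|_p=m_y$. The restriction of $\phi_D$ to $G_y$ factors through $G_y/I_D$, so it is killed by $m_y/m_D$. The same applies to $D'$. So both terms of \eqref{balance} vanish.
\end{proof}

In the next two propositions, $D_0$ is a $p$-full divisor, $P$ is a Sylow $p$-subgroup of $G_{D_0}$, and we assume that $P$ is not cyclic. Let $V=P[p]\cong(\Z/p)^2$. By Lemma~\ref{easy}(a), $D_0$ is a vertex of the graph $\Gamma_V$ defined in the introduction. Let $Z$ be its component, and let $N_Z$ be the stabilizer of $Z$ in $N_G(V)$. We will use three observations.

\begin{enumerate}
\item[(i)] Each noncyclic $p$-subgroup of $G$ contains exactly one copy of $(\Z/p)^2$. So in any subgroup of $G$, all such copies are conjugate, by Sylow's theorem.
\item[(ii)] If $V\subseteq G_y$ for a node $y\in D\cap D'$, then $D$ and $D'$ are vertices and $y$ is an edge. Indeed $G_y=I_DI_{D'}$, and this group lies in both $G_D$ and $G_{D'}$.
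\item[(iii)] If $D$ is a vertex and $g$ is the $p$-part of $g_D$, then $\tau_D:=g^{m_D/p}$ has order $p$ and commutes with $V$. So $\tau_D\in V$.
\end{enumerate}

\begin{prop}\label{forward}
If some balanced family $\phi$ satisfies \eqref{max} at $D_0$, then $Z$ is orientable.
\end{prop}

\begin{proof}
Let $D$ be a vertex. Since $\phi_D(\tau_D)=0$, there is a unique alternating form $b_D:V\times V\to\QZ$ with
\[b_D(\tau_D,v)=\phi_D(v)\qquad(v\in V).\]
We claim that $b_D=b_{D'}$ when $D$ and $D'$ are joined by an edge $y$.

Let $A$ be the Sylow $p$-subgroup of $G_y$, and let $g,g'$ be the $p$-parts of $g_D,g_{D'}$. Let $\Lambda$ be the kernel of the surjection $\Z^2\to A$ that takes the standard basis to $g,g'$. Then $\Lambda$ has index $|A|$. As $A$ is not cyclic, $\Lambda\subseteq p\Z^2$ and $V=p^{-1}\Lambda/\Lambda$. Choose $a,a'\in\QZ$ with
\[m_Da=\phi_D(g'),\qquad m_{D'}a'=\phi_{D'}(g).\]
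Then \eqref{balance} says that $m_y(a+a')=0$. Also $|A|a=0$, because on $A$ the character $\phi_D$ factors through a group of order $|A|/m_D$.

For $u,v\in p^{-1}\Lambda$, the integer $p\det(u,v)$ is divisible by $|A|/p$. It is divisible by $|A|$ if $u$ or $v$ lies in $\Lambda$. So $(u,v)\mapsto p\det(u,v)\,a$ defines an alternating form on $V$. The element $\tau_D$ is represented by $u=(m_D/p,0)$. For this $u$ and for $v=(v_1,v_2)$, the form takes the value $v_2m_Da=\phi_D(v)$. Hence
\[b_D(u,v)=p\det(u,v)\,a,\quad\text{and likewise}\quad b_{D'}(u,v)=-p\det(u,v)\,a'.\]
The difference is a multiple of $(|A|/p)(a+a')$. This is zero, since $m_y$ is the exponent of the noncyclic group $A$ and so divides $|A|/p$. This proves the claim.

Thus $b_D$ is the same form $b$ for all vertices $D$ of $Z$. Conjugation by $\sigma\in N_G(V)$ carries $b_D$ to $b_{\sigma D}$, so $N_Z$ preserves $b$. By \eqref{max}, $\phi_{D_0}$ is injective on $P/(P\cap I_{D_0})$. Since $V$ does not lie in the cyclic group $I_{D_0}$, we get $b\ne0$. Therefore $N_Z$ acts on $V$ with determinant $1$.
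\end{proof}

\begin{prop}\label{converse}
If $Z$ is orientable, then some balanced family satisfies \eqref{max} at $D_0$.
\end{prop}

\begin{proof}
We first map the relevant subgroups of $G$ to $P$. We then define a pairing on $P$, and finally use it to write down the family.

Let $J\subseteq G$ be a subgroup containing $V$ such that $N_J(V)$ centralizes $V$, and let $S\supseteq V$ be a Sylow $p$-subgroup of $J$. The group $N_J(S)/C_J(S)$ has order prime to $p$ and acts trivially on $S[p]=V$. So it acts trivially on the abelian $p$-group $S$. By Burnside's transfer theorem, $J$ has a normal $p$-complement, and thus retracts onto $S$.

Taking $J=C_G(V)$ gives a retraction $\pi:C_G(V)\to P$, which is injective on $p$-subgroups. We may also take $J=G_D$ for a vertex $D$ of $Z$. Indeed, an element of $N_{G_D}(V)$ fixes $\tau_D$ and lies in $N_Z$, so it acts unipotently on $V$. It then acts trivially, because $N_G(V)/C_G(V)$ has order prime to $p$. Composing the retraction $G_D\to S$ with $\pi$ gives a homomorphism $\pi_D:G_D\to P$. It agrees with $\pi$ on $G_D\cap C_G(V)$, since the two maps agree on a Sylow $p$-subgroup.

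\smallskip

Embed $P$ in $(\QZ)^2$. For $u,v\in P$, choose lifts $\tilde u,\tilde v\in\Q_p^2$, and put
\[[u,v]=\max(\per u,\per v)\cdot\det(\tilde u,\tilde v)\in\QZ.\]
This does not depend on the lifts, and $[v,u]=-[u,v]$.

Conjugation by $\sigma\in N_Z$ preserves $C_G(V)$ and $\ker\pi$. So it induces an automorphism $\bar\sigma$ of $P$ of order prime to $p$, which extends the action of $\sigma$ on $V$. Since $(\QZ)^2$ is divisible, $\bar\sigma$ is the restriction of a matrix $W\in\Mat_2(\Z_p)$. By orientability, $\det W\equiv1\pmod p$. There are arbitrarily large $r$ for which $W^{p^r}$ also restricts to $\bar\sigma$, and $\det W^{p^r}$ tends to $1$. Hence
\begin{equation}\label{invariant}
[\bar\sigma u,\bar\sigma v]=[u,v]\qquad(\sigma\in N_Z).
\end{equation}

\smallskip

If two vertices of $Z$ are conjugate under $G$, then by (i) they are conjugate under $N_G(V)$, and so under $N_Z$. Choose representatives for the $N_Z$-orbits of vertices of $Z$, including $D_0$. For a representative $D$, the element $u=\pi(g_D)$ has order $m_D>1$. Choose a lift $\tilde u$. Then $m_D\tilde u$ is a primitive vector of $\Z_p^2$, and we set
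\[\phi_D(h)=\det\bigl(m_D\tilde u,\ \pi_D(h)\bigr)\in\QZ\qquad(h\in G_D).\]
This character vanishes on $g_D$, so it lies in $\Phi_D$. Extend the definition to the $G$-orbits of the representatives by conjugation, and let $\phi_D=0$ for all other $D\in\cD$.

For an edge $y$ of $Z$ joining $D$ to $D'$, we have
\[\frac{m_y}{m_D}\,\phi_D(g_{D'})=[\pi(g_D),\pi(g_{D'})].\]
This holds by construction if $D$ is a representative, and in general by \eqref{invariant}. By antisymmetry, \eqref{balance} holds at the edges of $Z$, and hence at their $G$-conjugates.

Consider any node $y\in D\cap D'$. By Lemma~\ref{easy}(b), we may assume that $G_y$ contains a copy of $(\Z/p)^2$. If $D$ is conjugate to a vertex of $Z$, then by (i) and (ii), $y$ is conjugate to an edge of $Z$. The same goes for $D'$. In the remaining case $\phi_D$ and $\phi_{D'}$ are zero. So $\phi$ is balanced.

It remains to check \eqref{max}. Let $u=\pi(g_{D_0})$, which generates $P\cap I_{D_0}$. The kernel of $\det(m_{D_0}\tilde u,\,\cdot\,)$ on $(\QZ)^2$ is isomorphic to $\QZ$. So the kernel of $\phi_{D_0}$ on $P$ is a cyclic group containing $u$. Since $P/\langle u\rangle$ is cyclic and $P$ is not, we have $u\notin pP$. The kernel is therefore $\langle u\rangle$, and $\per(\phi_{D_0})=|P|/m_{D_0}$.
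\end{proof}

\begin{thm}\label{main}
Let $L/F$ be $G$-Galois, with $\cha(k)\nmid|G|$. Then $L/F$ is adequate if and only if, for each prime $p$ dividing $|G|$, there are a $p$-full divisor $D\in\cD$ and a Sylow $p$-subgroup $P$ of $G_D$ such that either $P$ is cyclic or the component of $D$ in $\Gamma_{P[p]}$ is orientable.
\end{thm}

\begin{proof}
By Theorem~\ref{formula}, we must decide for each $p$ whether \eqref{max} can be satisfied. It can hold only at a $p$-full divisor $D$. If $P$ is cyclic, choose $\phi_D$ of order $|G|_p/m_D$, extend it to the orbit of $D$ by conjugation, and take zero elsewhere. This family is balanced by Lemma~\ref{easy}(b). If $P$ is not cyclic, apply Propositions~\ref{forward} and~\ref{converse}.
\end{proof}

For many groups the criterion is purely local, as it is over global fields. By a \textit{reflection} of $V$ we mean a nontrivial automorphism that fixes a nontrivial element.

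\begin{cor}
In Theorem~\ref{main}, the orientability condition at $p$ holds automatically in each of the following cases, where $V=P[p]$.

\textup{(a)} The group $N_G(V)$ acts on $V$ with determinant $1$; for instance, $p=2$.

\textup{(b)} The dual graph of the closed fiber of $X$ is a tree, as it is for $F=K(x)$, and no element of $N_G(V)$ acts on $V$ as a reflection.
\end{cor}

\begin{proof}
Case (a) is clear. In case (b), the dual graph of $B$ is also a tree, since its horizontal components are leaves. By (i), the quotient graph $Z/N_Z$ embeds in this tree. So $N_Z$ is generated by stabilizers of vertices (\cite{Ser}, I.5.4). The stabilizer of $D$ fixes $\tau_D$, and so it acts trivially on $V$.
\end{proof}

\begin{ex}\label{example}
Let $K=\C((t))$ and $F=K(x)$. Let $L_0/\C(x)$ be any $S_3$-Galois extension, and let $L=L_0\cdot K(t^{1/3})$. Then $G=\Z/3\times S_3$, with normal Sylow $3$-subgroup $V\cong(\Z/3)^2$. Take $X=\mathbb P^1_T$, and let $B$ consist of the closed fiber and the constant sections through the branch points of $L_0$.

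Some branch point has ramification index $2$, and the divisors above it are $2$-full. The divisors above the branch points of index $3$ are $3$-full. By Riemann's existence theorem, there can be arbitrarily many such points. But $\Gamma_V$ is a star whose center is the closed fiber of $Y$. So it is connected, and a transposition acts on $V$ with determinant $-1$. Hence $L/F$ is never adequate, although $G$ is admissible over $F$.
\end{ex}

\section{Permutation groups and patching}\label{sec_patch}

We now turn from fields to groups. Let $G$ be a transitive group of permutations of a set $\Omega$ with $n$ elements. Call $(G,\Omega)$ \textit{admissible} over $F$ if there is a $G$-Galois field extension $L/F$ in which the fixed field of a point stabilizer is adequate over $F$. We first give a necessary condition, and then prove the converse by patching. In this section $\cha(k)$ may divide $|G|$.

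\begin{prop}\label{groups_forward}
Suppose that $(G,\Omega)$ is admissible over $F$, and let $p\neq\cha(k)$ be prime. Then $G$ has an abelian subgroup of rank at most $2$ all of whose orbits on $\Omega$ have length divisible by $n_p$.
\end{prop}

\begin{proof}
Take $L$ as in the definition, and let $P$ be a Sylow $p$-subgroup of $G$. The $p$-primary component of the division algebra has period $n_p$, by Proposition~\ref{known}(a). Its restriction $\alpha$ to $L^P$ has the same period. For each $\omega\in\Omega$, the class $\alpha$ is split by the fixed field of the stabilizer $P_\omega$.

By Proposition~\ref{known}(b), a regular model of $L^P$ has a prime divisor $C$ for which $\chi=\ram_C\alpha$ has order $n_p$. Let $I\subseteq P'\subseteq P$ be the inertia and decomposition groups at a place of $L$ above $C$. As before, $I$ is cyclic and central in $P'$. Choose $\sigma$ in the absolute Galois group of $\kappa(C)$ such that $\chi(\sigma)$ has order $n_p$, and let $h\in P'$ lift its image in $P'/I$. Then $A=\langle I,h\rangle$ is abelian of rank at most $2$.

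The $A$-orbit of $\omega$ has length $ef$, where $e=|I\omega|$ and $f$ is the least positive integer with $h^f\omega\in I\omega$. The corresponding place of $L^{P_\omega}$ has ramification index $e$ over $C$, and its residue field is fixed by $\sigma^f$. Since $L^{P_\omega}$ splits $\alpha$, we get $ef\chi(\sigma)=0$. So $n_p\mid ef$.
\end{proof}

For the converse we use patching over fields \cite{HH}, in the form given in \cite{HHK}, Section~4. Take a regular model of $F$ whose reduced closed fiber has regular components. Any finite set of closed points can be enlarged to a finite set $S$ for which the following holds. There are overfields $F_Q$, $F_U$ and $F_\wp$ of $F$, indexed by the points $Q\in S$, the components $U$ of the complement of $S$ in the closed fiber, and the branches $\wp=(U,Q)$. They satisfy $F_Q,F_U\subset F_\wp$. Base change is an equivalence from algebras over $F$ to systems of algebras over these fields with gluing isomorphisms over each $F_\wp$. This holds for finite dimensional associative algebras, for central simple algebras, and for $G$-Galois algebras (\cite{HHK}, Theorem~4.1).

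Let $Q\in S$ be a regular point of the reduced closed fiber. Then $F_Q$ is the fraction field of the complete local ring $R$ at $Q$. This ring has regular parameters $f,t$, where $t$ defines the reduced closed fiber. There is one branch $\wp$ at $Q$, and $F_\wp$ is the $t$-adic completion of $F_Q$.

\begin{lem}\label{blocks}
Let $Q$ and $\wp$ be as above, and let $A$ be a finite group. There is an $A$-Galois field extension $L_Q/F_Q$ such that $L_Q\otimes F_\wp\cong F_\wp^{|A|}$. It can be chosen to split a Brauer class of period $|A|$ in each of the following cases:

\textup{(a)} $A$ is an abelian $p$-group of rank at most $2$, and $p\ne\cha(k)$;

\textup{(b)} $A$ is a $p$-group, and $p=\cha(K)$.
\end{lem}

\begin{proof}
There is an $A$-Galois extension of $K(u)$, regular over $K$, in which $u=0$ splits completely (\cite{Har}; see \cite{MB} for the control of a fiber). By the implicit function theorem, its fibers over all elements of $F_\wp$ near $0$ are split. The field $F_Q$ is Hilbertian by Weissauer's theorem (\cite{FJ}, Theorem~15.4.6), and its Hilbert sets are $t$-adically dense (\cite{Gey}, Lemma~3.4). So a suitable specialization of $u$ in $F_Q$ proves the first assertion.

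For the second, we use the elements
\[a=\frac{f}{f-t},\qquad b=\frac{f-t^2}{f-t-t^2}\]
from \cite{HHK}, Lemma~4.3. Both have residue $1$ at $\wp$. At the prime $(f)$, the element $a$ is a uniformizer, and $b$ reduces to the uniformizer $t/(1+t)$ of $R/(f)$.

Case (a) is as in \cite{HHK}, Proposition~4.4. For $A=\Z/q\times\Z/q'$, the symbol algebra $(a,b)_{qq'}$ has a residue of order $qq'$ at $(f)$. So it is a division algebra of period $|A|$. It contains the $A$-Galois field $L_Q=F_Q(a^{1/q},b^{1/q'})$, which splits over $F_\wp$ by Hensel's Lemma.

In case (b) we may regard $k$ as a subfield of $T$. Let $|A|=p^r$. Let $\chi$ be the character of $k(u)$ given by the Witt vector $(1/u,0,\dots,0)$ of length $r$. It has order $p^r$, is totally ramified at $u=0$, and is unramified elsewhere. The cyclic algebra $(\chi,w)$ over $k(u,w)$ is a division algebra of degree $p^r$. By a theorem of Saltman (\cite{Sal77}, Theorem~$1'$), a cyclic division algebra of degree $p^r$, over a field of characteristic $p$ with infinitely many Artin--Schreier extensions, is a crossed product for every group of order $p^r$. So $(\chi,w)$ has an $A$-Galois maximal subfield $L_0$.

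Choose a point $(c,d)\in(k^\times)^2$ of the $(u,w)$-plane over which the normalization in $L_0$ is \'etale. The elements $a,b$ are algebraically independent over $k$, by their behavior at $(f)$. So we may embed $k(u,w)$ in $F_Q$ by $u\mapsto cb$, $w\mapsto da$. Over the completion of $F_Q$ at $(f)$, the character $\chi$ becomes unramified of order $p^r$, and $w$ becomes a uniformizer. Hence $(\chi,w)\otimes F_Q$ has period $p^r$. It is thus a division algebra, and $L_Q=L_0\otimes F_Q$ is a field that splits it. The valuation ring of $F_\wp$ dominates the local ring of the plane at $(c,d)$, and so contains its henselization. As $k$ is algebraically closed, the \'etale cover splits over that henselization. So $L_Q\otimes F_\wp$ is split.
\end{proof}

\begin{thm}\label{groups}
Let $G$ act faithfully and transitively on a set $\Omega$ with $n$ elements. Assume that $\cha(k)\nmid n$ or that $\cha(K)=\cha(k)$. Then $(G,\Omega)$ is admissible over $F$ if and only if, for each prime $p\ne\cha(k)$, the group $G$ has an abelian subgroup of rank at most $2$ all of whose orbits on $\Omega$ have length divisible by $n_p$.
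\end{thm}

\begin{proof}
Necessity is Proposition~\ref{groups_forward}. For sufficiency, note that if all orbits of a finite group have length divisible by $n_p$, then so do those of its Sylow $p$-subgroups. So for each $p\mid n$ there is a $p$-subgroup $A_p\subseteq G$ with this property that falls under case (a) or (b) of Lemma~\ref{blocks}. For $p=\cha(k)$ we take a Sylow subgroup of $G$.

Choose distinct regular points $Q_0$ and $Q_p$ (for $p\mid n$) of the reduced closed fiber, and a set $S$ containing them. Apply Lemma~\ref{blocks} to $G$ at $Q_0$, and to $A_p$ at $Q_p$. In the latter case let $\beta_p$ be a class of period $|A_p|$ split by $L_{Q_p}$. Take the $G$-Galois algebra $L_{Q_0}$ at $Q_0$, the algebra $\Ind_{A_p}^GL_{Q_p}$ at $Q_p$, and split algebras everywhere else. All of these split over the branches, so they patch to a $G$-Galois $F$-algebra $L$. It is a field because $L\otimes F_{Q_0}$ is. Let $E\subseteq L$ be the fixed field of a point stabilizer.

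The field factors of $E\otimes F_{Q_p}$ are the subfields of $L_{Q_p}$ fixed by the stabilizers $(A_p)_\omega$, one for each $A_p$-orbit on $\Omega$. Over such a factor, $\beta_p$ is killed by $|(A_p)_\omega|$, which divides $|A_p|/n_p$. So the class
\[\alpha_p=\frac{|A_p|}{n_p}\,\beta_p\]
has period $n_p$ and is split by every factor. Each factor is then a maximal subfield of some algebra in the class $\alpha_p$. Using block diagonal matrices, we embed $E\otimes F_{Q_p}$ in the algebra $\cA_{Q_p}$ of degree $n$ in that class. For every other index $\xi$, embed $E\otimes F_\xi$ in $\cA_\xi=\Mat_n(F_\xi)$ by the regular representation.

Over each branch $\wp$ we have $E\otimes F_\wp\cong F_\wp^n$, so the adjacent algebras $\cA_\xi$ become split there. Any two embeddings of $F_\wp^n$ in $\Mat_n(F_\wp)$ are conjugate. So the gluing isomorphisms can be chosen compatibly with the embeddings, as in \cite{HHK}, Lemma~4.2. Patching gives a central simple $F$-algebra $\cA$ of degree $n$ that contains $E$. Its index is divisible by $\per(\alpha_p)=n_p$ for each $p\mid n$. Hence $\cA$ is a division algebra, and $E/F$ is adequate.
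\end{proof}

\begin{thebibliography}{CHHKPS20}

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[CHHKPS20]{CHHKPS} J.-L. Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala and V.~Suresh, \emph{Local-global principles for tori over arithmetic curves}, Algebr. Geom. \textbf{7} (2020), 607--633.

\bibitem[COP02]{COP} J.-L. Colliot-Th\'el\`ene, M.~Ojanguren and R.~Parimala, \emph{Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 185--217.

\bibitem[Dav23]{Dav} Y.~Davidov, \emph{Admissibility over semi-global fields in the bad characteristic case}, arXiv:2308.12893.

\bibitem[FJ08]{FJ} M.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

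\bibitem[Fuj02]{Fuj} K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 153--183.

\bibitem[Gey78]{Gey} W.-D. Geyer, \emph{Galois groups of intersections of local fields}, Israel J. Math. \textbf{30} (1978), 382--396.

\bibitem[Gui20]{Gui} E.~Guico, \emph{Admissibility of finite groups over semi-global fields}, Ph.D. thesis, University of Georgia, 2020.

\bibitem[Har87]{Har} D.~Harbater, \emph{Galois coverings of the arithmetic line}, Number theory (New York, 1984--1985), Lecture Notes in Math. \textbf{1240}, Springer, 1987, 165--195.

\bibitem[HH10]{HH} D.~Harbater and J.~Hartmann, \emph{Patching over fields}, Israel J. Math. \textbf{176} (2010), 61--107.

\bibitem[HHK09]{HHK09} D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

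\bibitem[HHK11]{HHK} D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Patching subfields of division algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3335--3349; arXiv:0904.1594.

\bibitem[JSS14]{JSS} U.~Jannsen, S.~Saito and K.~Sato, \emph{\'Etale duality for constructible sheaves on arbitrary schemes}, J. Algebraic Geom. \textbf{23} (2014), 693--747.

\bibitem[Lip75]{Lip} J.~Lipman, \emph{Introduction to resolution of singularities}, Proc. Sympos. Pure Math. \textbf{29} (1975), 187--230.

\bibitem[Mai12]{Mai} A.~Maier, \emph{Embedding problems of division algebras}, arXiv:1208.1133.

\bibitem[MB01]{MB} L.~Moret-Bailly, \emph{Construction de rev\^etements de courbes point\'ees}, J. Algebra \textbf{240} (2001), 505--534.

\bibitem[NP10]{NP} D.~Neftin and E.~Paran, \emph{Patching and admissibility over two-dimensional complete local domains}, Algebra Number Theory \textbf{4} (2010), 743--762.

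\bibitem[RS13]{RS} B.~Surendranath Reddy and V.~Suresh, \emph{Admissibility of groups over function fields of $p$-adic curves}, Adv. Math. \textbf{237} (2013), 316--330.

\bibitem[Sal77]{Sal77} D.~Saltman, \emph{Splittings of cyclic $p$-algebras}, Proc. Amer. Math. Soc. \textbf{62} (1977), 223--228.

\bibitem[Sal99]{Sal99} D.~Saltman, \emph{Lectures on division algebras}, CBMS Regional Conf. Ser. in Math. \textbf{94}, Amer. Math. Soc., 1999.

\bibitem[Sch68]{Sch} M.~Schacher, \emph{Subfields of division rings. I}, J. Algebra \textbf{9} (1968), 451--477.

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
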